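\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gG}{\varGamma}
\newcommand{\frot}{f_{\mathrm{rot}}}
\newcommand{\Prot}{\varPhi^{\,\mathrm{rot}}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Coincidences of root lattices]
{Coincidence rotations of root lattices\\ in arbitrary dimension}
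\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For the root lattices $A_n$, $D_n$, $E_n$ and $\ZZ^n$, the lattices
  of the genus are counted by their coincidence index, and the
  resulting Dirichlet series is obtained in closed form, with all
  ramified Euler factors. It is the generating function of the
  coincidence rotations precisely when the class number is $1$, which
  for $A_n$ means $n\le 7$. In all other cases, it gives the number of
  rotations of each index up to a mass factor and a power-saving
  error. The coincidence site lattices themselves are counted exactly
  for eleven root lattices of dimensions $5$ to $8$, including $E_8$,
  and asymptotically for every integral lattice of dimension at
  least $5$.
\end{abstract}

\maketitle

\section{Introduction and setting}

Let $\gG\subset\RR^n$ be a lattice on which the inner product $b(x,y)$
takes integer values, and put $Q(x)=\frac12 b(x,x)$ and $V=\QQ\gG$.
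The \emph{coincidence isometries} of $\gG$ are the elements of
$\OO(V)$. Each $R\in\OO(V)$ defines a \emph{coincidence site lattice}
(CSL) $\gG\cap R\gG$, whose index in $\gG$ is the \emph{coincidence
index} $\varSigma(R)$. We write $f(m)$ for the number of CSLs of index
$m$, and $\frot(m)$ for the number of lattices $R\gG$ with
$R\in\SO(V)$ and $\varSigma(R)=m$. There are thus
$\lvert\SO(\gG)\rvert\,\frot(m)$ coincidence rotations of index $m$.
The coincidence problem asks for the Dirichlet series
\[
  \Prot_{\gG}(s)=\sum_{m\ge1}\frac{\frot(m)}{m^s}
  \qquad\text{and}\qquad
  \varPhi_{\gG}(s)=\sum_{m\ge1}\frac{f(m)}{m^s}\, .
\]

For the root lattice $A_4$, Baake, Grimm, Heuer and Zeiner \cite{BGHZ}
proved
\begin{equation}\label{eq:a4}
  \Prot_{A_4}(s)=\frac{\zeta_{\QQ(\sqrt5)}(s-1)}{1+5^{-s}}\,
  \frac{\zeta(s)\,\zeta(s-2)}{\zeta(2s)\,\zeta(2s-2)}\, ,
\end{equation}
and Heuer and Zeiner \cite{HZ} later found $\varPhi_{A_4}$. Like the
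solutions for the cubic and hypercubic lattices in dimensions $3$ and
$4$, see \cite{B,BZ}, these results depend on quaternions. For
$n\ge5$, there are partial results on the indices \cite{Zou,BZ}, but
neither series seems to have been given for any root lattice.

Here, we extend \eqref{eq:a4} to every dimension. By a \emph{root
lattice}, we mean one of $A_n$, $D_n$, $E_n$ or $\ZZ^n$ with $n\ge3$,
normalised as in \cite[Ch.~4]{CS}. The quantity that always has an
Euler product belongs to the \emph{genus} $\cG$ of $\gG$. This is the
set of lattices $M\subset V$ such that $M_p=M\otimes\ZZ_p$ is
isometric to $\gG_p$ for all primes $p$. Put
\[
  a(m)=\bigl\lvert\{M\in\cG\mid[\gG:\gG\cap M]=m\}\bigr\rvert
  \qquad\text{and}\qquad
  \varPsi_{\gG}(s)=\sum_{m\ge1}\frac{a(m)}{m^s}\, .
\]
For $\ZZ_p$-lattices $L,M$ in the same quadratic space, define
$d(L,M)$ by $[L:L\cap M]=p^{d(L,M)}$, and consider the power series
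\[
  Z(L;t)=\sum_{M\simeq L}t^{d(L,M)}
  \qquad\text{and}\qquad
  F(L;t)=\sum_{N}t^{d(L,N)},
\]
where $\simeq$ denotes isometry and $N$ runs through the distinct
lattices $L\cap M$ with $M\simeq L$. A lattice is determined by its
completions, and finitely many of these can be changed at will. This
has the following consequence.

\begin{fact}\label{fact:euler}
  One has $\varPsi_{\gG}(s)=\prod_p Z(\gG_p;p^{-s})$. If $\gG$ has
  class number $1$ and a reflection symmetry, then
  $\Prot_{\gG}=\varPsi_{\gG}$ and
  $\varPhi_{\gG}(s)=\prod_p F(\gG_p;p^{-s})$. \qed
\end{fact}

The lattices of class number $1$ in dimensions $n\ge3$ are classified,
see \cite{LK} and references therein, as well as
\cite[Chs.~15, 16]{CS}.

\begin{fact}\label{fact:class}
  A root lattice has class number $1$ if and only if it has dimension
  $n\le7$ or is one of $D_8$, $E_8$ and $\ZZ^8$. \qed
\end{fact}

Our main result, Theorem~\ref{thm:main}, expresses $\varPsi_{\gG}$ by
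zeta functions for every root lattice. This determines $\Prot_{\gG}$
in all cases of Fact~\ref{fact:class}. In the remaining cases, $\frot$
is not multiplicative, but Theorem~\ref{thm:rot-asymp} shows that
$\frot(m)$ is a fixed multiple of $a(m)$ up to a power-saving error.
The CSLs are counted in Theorems~\ref{thm:csl}
and~\ref{thm:csl-asymp}.

When $L$ is a \emph{maximal} even lattice, $Z(L;t)$ is known in
another language, namely as a special value of the local Hecke series
of Murase and Sugano \cite{MS} and of Shimura \cite{Sh}. This does not
cover $A_n$ when $(n+1)/2$ has a repeated prime factor, nor $D_n$ when
$8\mid n$, nor the odd lattice $\ZZ^n$. We therefore single out, for an
arbitrary even $L$, a class of lattices $M$ that can be counted by a
product formula, and we reach the other $M$ through overlattices.

\section{Even $p$-adic lattices and their discriminant groups}

Fix a prime $p$. In this section and the next, lattices are
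$\ZZ_p$-lattices of full rank in a regular quadratic space $(V,Q)$ of
dimension $n$ over $\QQ_p$, with $b(x,y)=Q(x+y)-Q(x)-Q(y)$. A lattice
$L$ is \emph{even} when $Q(L)\subset\ZZ_p$. It then lies in its dual
$L^*$, and $Q$ induces a form $q\colon\Delta_L\to\QQ_p/\ZZ_p$ on the
\emph{discriminant group} $\Delta_L=L^*/L$. The even overlattices of
$L$ correspond to the \emph{isotropic} subgroups of $\Delta_L$, which
are those on which $q$ vanishes \cite{Ni}. So, $L$ is maximal if and
only if $0$ is the only isotropic subgroup.

We use two standard facts without further mention \cite{Kn,OM}. A
unimodular sublattice of an integral lattice is an orthogonal summand,
and an even unimodular lattice is determined up to isometry by its
reduction modulo $p$. Vectors $u,v$ with $Q(u)=Q(v)=0$ and $b(u,v)=1$
form a \emph{hyperbolic pair}.

Let $L$ be even. The \emph{radical} of the quadratic space $L/pL$ over
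$\FF_p$ consists of all $x$ with $Q(x)=0$ and $b(x,\cdot)=0$. Let
$\delta$ be its dimension. The quotient by the radical is the
orthogonal sum of $r$ hyperbolic planes and an anisotropic space of
dimension $1-\varepsilon$, where $\varepsilon\in\{1,0,-1\}$, so that
\[
   n=\delta+2r+1-\varepsilon\, .
\]
For unimodular $L$ of even rank, $\varepsilon=1$ holds if and only if
$(-1)^{n/2}\det L$ is a square. Let $\nu_j$ be the number of
$j$-dimensional subspaces of $L/pL$ on which $Q$ vanishes and which
meet the radical trivially. The corresponding number for the quotient
is $\gauss{r}{j}_p\prod_{i=0}^{j-1}(1+p^{r-\varepsilon-i})$, see
\cite[Sec.~9.4]{BCN}, and each subspace has $p^{j\delta}$ lifts. Hence
\begin{equation}\label{eq:nu}
  \nu_j=\gauss{r}{j}_p\,\prod_{i=0}^{j-1}
  \bigl(p^{\delta}+p^{n-r-1-i}\bigr),
\end{equation}
where the Gaussian binomial coefficient vanishes for $j>r$.

Now, let $L$ and $M$ be even lattices of the same covolume. We record
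their relative position in the image $J$ of the diagonal map
$L^*\cap M^*\to\Delta_L\oplus\Delta_M$, and put $J_L=J\cap\Delta_L$
and $J_M=J\cap\Delta_M$. Since $q(x)=q(y)$ for all $(x,y)\in J$, both
$J_L$ and $J_M$ are isotropic.

\begin{lemma}\label{lem:link}
  One has $\lvert J\rvert=\lvert\Delta_L\rvert=\lvert\Delta_M\rvert$
  and $\lvert J_L\rvert=\lvert J_M\rvert$. For lattices
  $L\subset L'\subset L^*$ and $M\subset M'\subset M^*$ with
  $[L':L]=p$, one has
  \begin{equation}\label{eq:link}
    d(L',M')=d(L,M)+1-\log_p\bigl\lvert J\cap(L'/L\oplus M'/M)\bigr\rvert .
  \end{equation}
\end{lemma}

\begin{proof}
The diagonal map has kernel $L\cap M$. The preimages of $J$, $J_L$,
$J_M$ and $J\cap(L'/L\oplus M'/M)$ are $L^*\cap M^*$, $L^*\cap M$,
$L\cap M^*$ and $L'\cap M'$. Computing $[L':L\cap M]$ in two ways now
gives \eqref{eq:link}.

Normalise the covolume by $\vol(X)\vol(X^*)=1$. From
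$(X+Y)/X\cong Y/(X\cap Y)$ and $(X+Y)^*=X^*\cap Y^*$, one gets
\[
  \vol(X\cap Y)=\vol(X)\vol(Y)\vol(X^*\cap Y^*)
\]
for any lattices $X,Y$. The choice $(X,Y)=(L,M)$ yields
$\lvert J\rvert=\vol(L)^2=\lvert\Delta_L\rvert$, while $(L^*,M)$
yields $\lvert J_L\rvert=\lvert J_M\rvert$.
\end{proof}

Call $M$ \emph{transversal} to $L$ when it is even, has the same
covolume as $L$, and satisfies $M\cap L^*\subset L$. The last
condition means $J_L=0$. By Lemma~\ref{lem:link}, the relation is
symmetric, and $J$ is then the graph of an isometry from $\Delta_L$
onto $\Delta_M$. If $L$ is maximal, every even lattice of the same
covolume is transversal to it.

\section{Coincidence site lattices via hyperbolic planes}

Transversal pairs have the normal form that is familiar from maximal
lattices. Throughout, $L$ is an arbitrary even lattice.

\begin{lemma}\label{lem:normal}
  A lattice $M$ is transversal to $L$ if and only if there are
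  hyperbolic pairs $u_i,v_i$ and integers
  $\lambda_1\ge\dots\ge\lambda_j\ge1$, with $j\ge0$, such that
  \begin{equation}\label{eq:normal}
  \begin{split}
    L&=\langle u_1,v_1\rangle\perp\dots\perp
       \langle u_j,v_j\rangle\perp L_0\, ,\\
    M&=\langle p^{\lambda_1}u_1,p^{-\lambda_1}v_1\rangle\perp\dots\perp
       \langle p^{\lambda_j}u_j,p^{-\lambda_j}v_j\rangle\perp L_0\, .
  \end{split}
  \end{equation}
  In particular, transversal lattices are isometric.
\end{lemma}

\begin{proof}
A pair of the form \eqref{eq:normal} is clearly transversal.
Conversely, let $M\ne L$ be transversal to $L$, and let $e\ge1$ be
minimal with $p^eL\subset M$ and $p^eM\subset L$. By symmetry, we may
assume $p^{e-1}x\notin L$ for some $x\in M$. Transversality gives
$p^{e-1}x\notin L^*$. As $p^ex\in L$, there is thus a $y\in L$ with
$b(y,p^ex)=1$.

The lattices $P=\langle y,p^ex\rangle\subset L$ and
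$P'=\langle p^ey,x\rangle\subset M$ both have determinant
$-(1-4p^{2e}Q(x)Q(y))$, which is minus the square of a unit. So, they
are even unimodular lattices in the same hyperbolic plane, and each is
spanned by a hyperbolic pair. The plane has only two isotropic lines
and $P\ne P'$, whence $P=\langle u,v\rangle$ and
$P'=\langle p^cu,p^{-c}v\rangle$ for a hyperbolic pair $u,v$ and some
$c\ge1$. Now, $P$ splits off from $L$ and $P'$ from $M$. The two
complements span the same space and are again transversal, so the
claim follows by induction on $n$.
\end{proof}

We call $\lambda=(\lambda_1,\dots,\lambda_j)$ the \emph{type} of $M$.
It is determined by $L\cap M$, and also by $L+M$, because
$L/(L\cap M)$ and $(L+M)/L$ are both isomorphic to
$\mathcal{A}_\lambda=\bigoplus_i\ZZ/p^{\lambda_i}\ZZ$. In particular,
$d(L,M)=\lvert\lambda\rvert=\sum_i\lambda_i$. To see how often the
same intersection occurs, put
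\[
  \mu(\lambda)=\prod_{i=1}^{j}p^{(i-1)\lambda_i}
  \qquad\text{and}\qquad
  \omega(e)=\bigl\lvert\{y\in\Delta_L\mid p^ey=0,\;p^eq(y)=0\}\bigr\rvert .
\]
For unimodular $L$, the next lemma amounts to the description of
generalised Kneser neighbours by Lagrangian subgroups, compare
\cite[Ch.~3]{CL}.

\begin{lemma}\label{lem:fibre}
  Let $M$ be transversal to $L$, of type $\lambda$. Among the lattices
  $M'$ transversal to $L$, exactly $\mu(\lambda)\prod_i\omega(\lambda_i)$
  satisfy $L\cap M'=L\cap M$, and exactly $\mu(\lambda)$ satisfy
  $L+M'=L+M$.
\end{lemma}

\begin{proof}
Use \eqref{eq:normal}, identify $\Delta_L$ with $L_0^*/L_0$, and put
$N=L\cap M$. Then, $N$ is spanned by $L_0$ and the vectors
$p^{\lambda_i}u_i$ and $v_i$, while $N^*$ is spanned by $L_0^*$ and
the vectors $u_i$ and $p^{-\lambda_i}v_i$. So,
$N^*/L^*\cong\mathcal{A}_\lambda$ has the basis $p^{-\lambda_i}v_i$.

The transversal $M'$ with $L\cap M'=N$ are the even lattices
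$N\subset M'\subset N^*$ for which $M'/N$ is a complement of $L^*/N$
in $N^*/N$. The complements correspond bijectively to the systems of
generators
\[
  x_i=p^{-\lambda_i}v_i+\sum_{k=1}^{j}p^{\lambda_k}c_{ik}u_k+y_i
  \qquad(1\le i\le j),
\]
where $c_{ik}\in\QQ_p/\ZZ_p$ is annihilated by
$p^{\min(\lambda_i,\lambda_k)}$ and $y_i\in\Delta_L$ by
$p^{\lambda_i}$. The lattice $M'$ is even if and only if all $Q(x_i)$
and $b(x_i,x_k)$ are integral, that is, if and only if
\[
  c_{ii}+q(y_i)=0\qquad\text{and}\qquad
  c_{ik}+c_{ki}+b(y_i,y_k)=0\quad(i<k)
\]
in $\QQ_p/\ZZ_p$. The first equation can be solved for exactly
$\omega(\lambda_i)$ values of $y_i$, and it then fixes $c_{ii}$. In
the second one, $b(y_i,y_k)$ is annihilated by $p^{\lambda_k}$, so
there are $p^{\lambda_k}$ solutions $(c_{ik},c_{ki})$. This proves the
first claim.

If $L+M'=L+M$, then $L\cap M'=L\cap(L+M')^*=N$ by transversality. In
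the above parametrisation, $L+M'=L+M$ means that all $y_i$ vanish,
which leaves $\mu(\lambda)$ lattices.
\end{proof}

For a type $\lambda$ with $j$ parts, let $\sigma(\lambda)$ be the
number of sublattices of $\ZZ_p^j$ with quotient
$\mathcal{A}_\lambda$. Counting the surjections
$\ZZ_p^j\to\mathcal{A}_\lambda$ gives
\begin{equation}\label{eq:sigma}
  \sigma(\lambda)\,\lvert\Aut\mathcal{A}_\lambda\rvert
  =\lvert\mathrm{GL}_j(\FF_p)\rvert\,\prod_{i=1}^{j}p^{j(\lambda_i-1)} .
\end{equation}

\begin{prop}\label{prop:count}
  The number of distinct lattices $L+M$, with $M$ transversal to $L$
  of type $\lambda=(\lambda_1,\dots,\lambda_j)$, is
  \[
     \nu_j\,\sigma(\lambda)\prod_{i=1}^{j}p^{(\lambda_i-1)(n-i-j)} .
  \]
\end{prop}

\begin{proof}
Consider tuples $(x_1,\dots,x_j)$ with $x_i\in L/p^{\lambda_i}L$. We
claim that the elements $p^{-\lambda_i}x_i$ of $V/L$ define an
isomorphism from $\mathcal{A}_\lambda$ onto one of the groups
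$(L+M)/L$ if and only if
\begin{enumerate}
\item[(a)] the linear forms $b(x_i,\cdot)$ on $L/pL$ are linearly
  independent, and
\item[(b)] for each $k$, the numbers $Q(x_k)$ and $b(x_i,x_k)$ with
  $i<k$ vanish modulo $p^{\lambda_k}$.
\end{enumerate}
As $\lambda_1\ge\dots\ge\lambda_j$, these conditions do not depend on
the representatives.

Given such an isomorphism, we may choose $p^{-\lambda_i}x_i\in M$, and
(b) follows because $M$ is even. If $\sum_ic_ix_i\in pL^*$ with
$c_i\in\ZZ_p$, then $p^{-1}\sum_ic_ix_i\in M\cap L^*\subset L$. This
forces $p\mid c_i$ for all $i$, which is (a).

Conversely, assume (a) and (b). For fixed $x_1,\dots,x_{k-1}$, the $k$
equations for $x_k$ in (b) have the differentials
$b(x_1,\cdot),\dots,b(x_k,\cdot)$, which are independent modulo $p$.
Hensel's lemma, applied for $k=1,\dots,j$ in turn, thus provides
representatives $v_k$ of the $x_k$ that span a totally isotropic
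subspace. By (a), there are $u'_i\in L$ with $b(u'_i,v_k)=\delta_{ik}$.
With
\[
  u_i=u'_i-Q(u'_i)\,v_i-\sum_{k<i}b(u'_i,u'_k)\,v_k\, ,
\]
one obtains mutually orthogonal hyperbolic pairs $u_i,v_i$ in $L$, and
\eqref{eq:normal} defines a suitable $M$. This proves the claim.

Modulo $p$, the solutions of (a) and (b) are the ordered bases of the
subspaces counted by $\nu_j$. By Hensel's lemma again, each of them
has $\prod_kp^{(\lambda_k-1)(n-k)}$ lifts. It remains to divide by
$\lvert\Aut\mathcal{A}_\lambda\rvert$ and to use \eqref{eq:sigma}.
\end{proof}

\begin{theorem}\label{thm:trans}
  For any even lattice $L$, the sum $T(L;t)$ of $t^{d(L,M)}$ over all
  lattices $M$ transversal to $L$ is
  \[
    T(L;t)=\prod_{i=0}^{r-1}\frac{1+p^{\delta+i}\,t}{1-p^{n-2-i}\,t}\, .
  \]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fibre} and Proposition~\ref{prop:count}, there are
$\nu_j\,p^{j(j-1)/2}\sigma(\lambda)\,p^{(n-j-1)(\lvert\lambda\rvert-j)}$
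lattices of type $\lambda$. As $\lambda$ runs through the types with
$j$ parts, the numbers $\sigma(\lambda)$ count all sublattices of
$p\ZZ_p^j$. The classical formula for the latter reads
$\sum_\lambda\sigma(\lambda)y^{\lvert\lambda\rvert-j}
=\prod_{i=0}^{j-1}(1-p^iy)^{-1}$, whence
\[
  T(L;t)=\sum_{j=0}^{r}
  \frac{\nu_j\,p^{j(j-1)/2}\,t^j}{\prod_{i=0}^{j-1}(1-p^{n-2-i}t)}\, .
\]
Put $P_j(x,y)=\prod_{i=0}^{j-1}(x-p^iy)$, $\alpha=p^\delta t$ and
$\beta=p^{n-r-1}t$. With \eqref{eq:nu}, the sum becomes
\[
  \frac{1}{P_r(1,\beta)}\sum_{j=0}^{r}\gauss{r}{j}_p
  P_{r-j}(1,\beta)\,P_j(\beta,-\alpha)
  =\frac{P_r(1,-\alpha)}{P_r(1,\beta)}\, ,
\]
by the binomial identity
$P_r(x,z)=\sum_j\gauss{r}{j}_pP_{r-j}(x,y)P_j(y,z)$, see \cite{GR}.
\end{proof}

For maximal $L$, one has $Z(L)=T(L)$, where we now suppress the
variable $t$. The following recursions account for the lattices that
are not transversal.

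\begin{prop}\label{prop:rec}
  Let $L^+\supset L$ be an even lattice with $[L^+:L]=p$, and let
  $\kappa$ be the number of sublattices of $L^+$ that are isometric
  to $L$.
  \begin{enumerate}
  \item If $\Delta_L$ is cyclic, then
    $Z(L)=(1-t)\,T(L)+\kappa\,t\,Z(L^+)$.
  \item If $\Delta_L\cong(\ZZ/p\ZZ)^2$ with $q(x,y)=xy/p$, then
    \[ (1+t)^2Z(L)=(1-t^2)\,T(L)+2\kappa\,t\,Z(L^+). \]
  \end{enumerate}
\end{prop}

\begin{proof}
Let $M\simeq L$ and $d=d(L,M)$.

In case (1), $M$ has a unique even overlattice $M^+$ of index $p$, and
$M\mapsto M^+$ is a $\kappa$-to-one map onto the lattices isometric to
$L^+$. The groups $L^+/L$ and $M^+/M$ are the only subgroups of order
$p$ in $\Delta_L$ and $\Delta_M$. If $M$ is transversal, $J$ is the
graph of an isomorphism, which matches these two subgroups. Then,
\eqref{eq:link} gives $d(L^+,M^+)=d$. Otherwise, $J_L$ and $J_M$ are
both non-trivial. Then, $J$ contains $L^+/L\oplus M^+/M$, and
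$d(L^+,M^+)=d-1$. Summation over $M$ gives
$\kappa Z(L^+)=T(L)+t^{-1}\bigl(Z(L)-T(L)\bigr)$, which is the claim.

In case (2), $L$ and $M$ each have exactly two proper even
overlattices, say $L_1,L_2$ and $M_1,M_2$. They are unimodular, hence
all isometric to $L^+$ by Lemma~\ref{lem:normal}. If $M$ is
transversal, $J$ matches the two groups $L_i/L$ with the two groups
$M_k/M$. By \eqref{eq:link}, the four numbers $d(L_i,M_k)$ are then
$d,d,d+1,d+1$. Otherwise, $J=J_L\oplus J_M$ because
$\lvert J\rvert=p^2$, and the four numbers are $d-1,d,d,d+1$. Summing
$t^{d(L_i,M_k)}$ over $M$, $i$ and $k$, we find
\[
  2\kappa Z(L^+)=2(1+t)\,T(L)+t^{-1}(1+t)^2\bigl(Z(L)-T(L)\bigr),
\]
which is equivalent to the second claim.
\end{proof}

\section{Euler factors and generating functions}

We return to a root lattice $\gG\subset\RR^n$. For even $n$, let
$\chi$ be the primitive Dirichlet character of the field
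$\QQ\bigl(\sqrt{(-1)^{n/2}\det\gG}\,\bigr)$, with $\chi=1$ if this
field is $\QQ$. With $k=\lfloor n/2\rfloor$, define
\[
  \varXi_{\gG}(s)=
  \frac{\zeta(s)\,\zeta(s-1)\cdots\zeta(s-n+2)}
       {\zeta(2s)\,\zeta(2s-2)\cdots\zeta(2s-2k+2)}\cdot
  \begin{cases}1,&n\text{ odd},\\ L(s-k+1,\chi),&n\text{ even}.\end{cases}
\]
Put $\eta_p=\bigl(\frac{p}{n}\bigr)p^k$ for odd $n$, with the Jacobi
symbol, and $\eta_p=-\chi(p)\,p^{k-1}$ for even $n$. Finally, let
\[
  B_p=\frac{1+\eta_p\,t}{1+t}\qquad\text{and}\qquad
  B^{\pm}=\frac{(1\pm2^kt)(1-2^{k-1}t)}{(1+t)(1+2t)}\, .
\]

\begin{theorem}\label{thm:main}
  For every root lattice $\gG$, one has
  \[
    \varPsi_{\gG}(s)=\varXi_{\gG}(s)\prod_pC_p(p^{-s}),
  \]
  where $C_p(t)=1$ except in the following cases.
  \begin{enumerate}
  \item $\gG=A_n$ and $\ell=\ord_p\frac{n+1}{2}\ge1$. With
    $h=\lfloor\ell/2\rfloor$ and $X=p^{n-1}t$, one has
    \[
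      C_p=(1-t)\,B_p\,\frac{1-X^h}{1-X}+
      \begin{cases}X^hB_p\, ,&\ell\text{ odd},\\[1mm]
      \frac12X^{h-1}(X+\eta_p\,t),&\ell\text{ even}.\end{cases}
    \]
  \item $\gG=D_n$ or $\gG=\ZZ^n$, and $p=2$. If $4\nmid n$, then
    $C_2=B_2$ for both lattices. If $n\equiv4\bmod8$, then $C_2=B^-$
    for $D_n$ and $C_2=(1+2t)B^-$ for $\ZZ^n$. If $8\mid n$, then
    $C_2=C$ for $D_n$ and $C_2=(1-t)B^++t\,C$ for $\ZZ^n$, where
    \[
      C=\frac{1-t}{1+t}\,B^++\frac{(2^k-1)(2^k+2)\,t}{(1+t)^2}\, .
    \]
  \item $\gG=E_6$ and $p=3$, where $C_3=(1+t)^{-1}$.
  \end{enumerate}
  If $n\le7$, or if $\gG$ is $D_8$, $E_8$ or $\ZZ^8$, this series is
  the generating function $\Prot_{\gG}(s)$ of the coincidence
  rotations.
\end{theorem}

\begin{proof}
By Facts~\ref{fact:euler} and \ref{fact:class}, it suffices to show
$Z(\gG_p)=C_p\,\varXi_p$, where
\[
  \varXi_p=\frac{\prod_{i=0}^{k-1}(1+p^it)}{\prod_{i=k}^{n-2}(1-p^it)}\cdot
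  \begin{cases}1,&n\text{ odd},\\(1+\eta_p\,t)^{-1},&n\text{ even},\end{cases}
\]
is the Euler factor of $\varXi_{\gG}$. For an even lattice $L$ in
$\QQ_p\gG_p$, inserting $r=(n-\delta-1+\varepsilon)/2$ into
Theorem~\ref{thm:trans} gives
\begin{equation}\label{eq:ratio}
  \frac{T(L)}{\varXi_p}=
  \begin{cases}
    1,&\text{if }\delta=0,\\
    B_p\, ,&\text{if }\delta=1,\text{ and $n$ is even or }
          \varepsilon=\bigl(\frac pn\bigr),\\
    B^{\pm},&\text{if }\delta=2,\ \varepsilon=\pm1,\ p=2
          \text{ and }\chi=1 .
  \end{cases}
\end{equation}
For the first line, note that $\delta=0$ with $n$ even makes $L$
unimodular, so that $\varepsilon=\chi(p)$. This line settles all
primes at which $\gG_p$ is even unimodular. The completions of $E_6$
at $3$ and of $E_7$ at $2$ have discriminant groups of prime order and
are thus maximal. The first has $\delta=1$ and $\eta_3=0$. The second
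splits as $(E_6)_2\perp\langle z\rangle$ with $Q(z)=3$ and has
$\delta=0$. This proves the claim for $E_n$.

Next, let $\gG=A_n$ and $p\mid n+1$. Then, $U=(A_{n-1})_p$ is
unimodular of determinant $n$, and $\gG_p=U\perp\langle z\rangle$ with
$z=(1,\dots,1,-n)$. Here, $Q(z)=n(n+1)/2$ has valuation
$\ell=\ord_p\frac{n+1}{2}\ge0$. For $0\le l\le\ell$ with
$l\equiv\ell\bmod2$, put
\[
  z_l=p^{(l-\ell)/2}z\qquad\text{and}\qquad
  L^{(l)}=U\perp\langle z_l\rangle ,
\]
so that $\ord_pQ(z_l)=l$. These lattices have cyclic discriminant
groups. They are maximal for $l\le1$, while $L^{(l-2)}$ contains
$L^{(l)}$ with index $p$ for $l\ge2$. One has $\delta=0$ for $l=0$ and
$\delta=1$ for $l\ge1$. In the latter case, $\varepsilon$ is the
invariant of $U$, which for odd $n$ equals $\bigl(\frac pn\bigr)$ by
quadratic reciprocity. By \eqref{eq:ratio} and
Proposition~\ref{prop:rec}(1), the quotients
$C^{(l)}=Z(L^{(l)})/\varXi_p$ therefore satisfy
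\begin{equation}\label{eq:rec}
  C^{(0)}=1,\qquad C^{(1)}=B_p\, ,\qquad
  C^{(l)}=(1-t)B_p+\kappa_l\,t\,C^{(l-2)}\quad(l\ge2),
\end{equation}
where $\kappa_l$ counts the sublattices $M\simeq L^{(l)}$ of
$L^+=L^{(l-2)}$.

A sublattice $M$ of index $p$ in $L^+$ is isometric to $L^{(l)}$ if
and only if the hyperplane $M/pL^+$ of $L^+/pL^+$ is isometric to
$U/pU$. Indeed, an isometry $L^{(l)}\to M$ preserves $L^+$, which is
the only even overlattice of index $p$ of either lattice. Conversely,
such a hyperplane lifts to a sublattice $U'\simeq U$ of $M$. Then,
$L^+=U'\perp\langle y\rangle$, where $Q(y)/Q(z_{l-2})$ is the square
of a unit by a comparison of determinants, and
$M=U'\perp\langle py\rangle\simeq L^{(l)}$.

For $l\ge3$, the hyperplanes in question are those that do not contain
the one-dimensional radical, so $\kappa_l=p^{n-1}$. For $l=2$, the
radical is trivial, and we use the standard counts in finite
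orthogonal geometry \cite[Ch.~11]{Ta}. If $n$ is odd, there are
$\frac12p^k(p^k+\varepsilon)$ non-degenerate hyperplanes with a given
invariant $\varepsilon=\pm1$. If $n$ is even, then $p$ is odd, and the
hyperplanes are the orthogonal complements of the lines on which $Q$
takes a given non-zero square class. There are
$\frac12p^{k-1}(p^k-\chi(p))$ such lines. In both cases,
$\kappa_2=\frac12(p^{n-1}+\eta_p)$. Solving \eqref{eq:rec} now gives
the claim for $A_n$.

Now, let $L=(D_n)_2$. The line $2\ZZ_2^n/2L$ lies in the radical of
$L/2L$. The quotient by this line is the space of binary words of even
weight, with $Q$ equal to half the weight modulo $2$. Its radical is
spanned by $(1,\dots,1)$ if $4\mid n$, and is trivial otherwise. So,
$\delta=2$ if $4\mid n$, and $\delta=1$ otherwise. Moreover,
$\varepsilon$ is the sign of the sum of $(-1)^{Q(x)}$ over these
words, which is
\[
  \mathrm{Re}\,(1+\mathrm{i})^n=2^{n/2}\cos(\pi n/4).
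\]
Thus, $\varepsilon=\bigl(\frac2n\bigr)$ for odd $n$, and
$\varepsilon=(-1)^{n/4}$ for $4\mid n$. On the three non-zero elements
of $\Delta_L$, the form $q$ has the values $\frac12$, $\frac n8$ and
$\frac n8$. If $8\nmid n$, then $L$ is maximal, and \eqref{eq:ratio}
gives the claim. If $8\mid n$, Proposition~\ref{prop:rec}(2) applies,
with $L^+$ unimodular and $Z(L^+)=\varXi_2$. The sublattices of index
$2$ in $L^+$ are
\[
  M_v=\{x\in L^+\mid b(x,v)\equiv0\bmod2\},\qquad 0\ne v\in L^+/2L^+ .
\]
As $v/2\in M_v^*$ and $2q=0$ on $\Delta_L$, the relation $M_v\simeq L$
forces $Q(v)$ to be even. Any $v$ with even $Q(v)$ lifts to a member
of a hyperbolic pair $u,v$, and $M_v=\langle2u,v\rangle\perp L_0$. The
even unimodular lattice $L_0$ is fixed up to isometry by its rank and
determinant. So, all these $M_v$ are isometric, and $L$ is one of
them. By \eqref{eq:nu}, $\kappa=(2^k-1)(2^{k-1}+1)$, which gives
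$C_2=C$.

Finally, consider $I=\ZZ_2^n$, whose even sublattice is $L=(D_n)_2$.
The lattices $I'\simeq I$ correspond bijectively to the pairs $(M,y)$
with $M\simeq L$, $y\in\Delta_M$ and $q(y)=\frac12$, via
$I'/M=\{0,y\}$. For each $M$, there is just one such $y$ unless
$n\equiv4\bmod8$. In that case there are three, and all of them occur
because odd unimodular $\ZZ_2$-lattices in the same space are
isometric \cite[93:16]{OM}. Let $I/L=\{0,x\}$. By \eqref{eq:link},
$d(I,I')$ equals $d(L,M)$ if $(x,y)\in J$, and $d(L,M)+1$ otherwise.
For transversal $M$, exactly one $y$ satisfies $(x,y)\in J$. For the
other $M$, which need $8\mid n$, no $y$ does, because
$J=J_L\oplus J_M$ with $J_L$ isotropic. Hence, $Z(I)$ equals
\[
  Z(L),\qquad(1+2t)\,Z(L)\qquad\text{or}\qquad
  T(L)+t\bigl(Z(L)-T(L)\bigr),
\]
for $4\nmid n$, $n\equiv4\bmod8$ or $8\mid n$, respectively.
\end{proof}

For $A_4$, the only correction is $C_5=(1+t)^{-1}$, and one recovers
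\eqref{eq:a4}. The next three members of the family are
\begin{align*}
  \Prot_{A_5}(s)&=\frac{1-3^{2-s}}{1+3^{-s}}\,
  \frac{\zeta(s)\,\zeta(s-1)\,\zeta(s-2)\,\zeta(s-3)}
       {\zeta(2s)\,\zeta(2s-2)}\\
  &=1+\frac{15}{2^s}+\frac{30}{3^s}+\frac{150}{4^s}+\frac{156}{5^s}
    +\frac{450}{6^s}+\frac{400}{7^s}+\dots,\\[2mm]
  \Prot_{A_6}(s)&=\frac{L(s-2,\chi_{-7})}{1+7^{-s}}\,
  \frac{\zeta(s)\,\zeta(s-1)\cdots\zeta(s-4)}
       {\zeta(2s)\,\zeta(2s-2)\,\zeta(2s-4)}\\
  &=1+\frac{35}{2^s}+\frac{112}{3^s}+\frac{770}{4^s}+\frac{756}{5^s}
    +\frac{3920}{6^s}+\frac{2800}{7^s}+\dots,\\[2mm]
  \Prot_{A_7}(s)&=\frac{1+43\cdot2^{-s}+28\cdot4^{-s}}{1+2^{-s}}\,
  \frac{\zeta(s)\,\zeta(s-1)\cdots\zeta(s-5)}
       {\zeta(2s)\,\zeta(2s-2)\,\zeta(2s-4)}\\
  &=1+\frac{105}{2^s}+\frac{364}{3^s}+\frac{5278}{4^s}
    +\frac{3906}{5^s}+\dots
\end{align*}

Since Lemma~\ref{lem:fibre} gives the multiplicity of each
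intersection, we can also count the CSLs.

\begin{theorem}\label{thm:csl}
  If $L$ is a maximal even $\ZZ_p$-lattice of rank $n$, then
  \begin{equation}\label{eq:csl}
    F(L;t)=\sum_{j=0}^{r}\nu_j\,t^j
    \sum_{\lambda_1\ge\dots\ge\lambda_j\ge1}\sigma(\lambda)
    \prod_{i=1}^{j}\frac{(p^{n-i-j}\,t)^{\lambda_i-1}}{\omega(\lambda_i)}\, .
  \end{equation}
  For $4\nmid n$, the same formula gives $F(\ZZ_2^n;t)$, with the
  numbers $\nu_j$ of $(D_n)_2$ and with $\omega\equiv2$. This
  determines $\varPhi_{\gG}(s)=\prod_pF(\gG_p;p^{-s})$ for
  \[
    \gG\in\{A_5,\,A_6,\,D_5,\,D_6,\,D_7,\,E_6,\,E_7,\,E_8,\,
    \ZZ^5,\,\ZZ^6,\,\ZZ^7\}.
  \]
\end{theorem}

\begin{proof}
For maximal $L$, all $M\simeq L$ are transversal. By
Lemma~\ref{lem:fibre}, the number of intersections $L\cap M$ of type
$\lambda$ is the number in Proposition~\ref{prop:count} divided by
$\prod_i\omega(\lambda_i)$. This is \eqref{eq:csl}.

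Let $4\nmid n$, and let $I\supset L$ and $I'\supset M$ be as in the
last proof. Then, $I$ and $I'$ arise from \eqref{eq:normal} by
replacing $L_0$ with the same overlattice. So, $I\cap I'$ has index
$2^{\lvert\lambda\rvert}$ in $I$ and is the dual of $I+I'=I+M$. An
equality $I+M'=I+M$ implies $L^*+M'=L^*+M$, and thus
$L\cap M'=L\cap M$ by duality. In the proof of Lemma~\ref{lem:fibre},
it holds if and only if all $y_i$ lie in $I/L$. Both elements of $I/L$
are admissible there, so the multiplicity is $2^j\mu(\lambda)$.

The even lattices in the list are maximal at every prime, so the last
claim follows from Facts~\ref{fact:euler} and \ref{fact:class}.
\end{proof}

The sums in \eqref{eq:csl} are geometric. Indeed, $\sigma(\lambda)$ is
$\prod_ip^{(j+1-2i)\lambda_i}$ times the Gaussian multinomial
coefficient, in base $p^{-1}$, of the multiplicities of the parts of
$\lambda$. For odd $p$, the group $\Delta_L$ of a maximal lattice is
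elementary abelian and $\omega\equiv p^{\delta}$. For unimodular even
$L$, one has $\omega\equiv1$. Whenever $\omega$ is constant,
Petrogradsky's formula for the cotype zeta function \cite{Pe}, see
also \cite{CKK}, turns \eqref{eq:csl} into
\begin{equation}\label{eq:closed}
  F(L;t)=\sum_{j=0}^{r}\nu_j\Bigl(\frac{t}{\omega}\Bigr)^{j}\,
  \frac{\sum_{\pi\in S_j}p^{-\mathrm{inv}(\pi)}
        \prod_{i:\,\pi(i)>\pi(i+1)}x_i}{(1-x_1)\cdots(1-x_j)}\, ,
  \qquad x_i=p^{\,in-i(3i+1)/2}\,t^i,
\end{equation}
where $\mathrm{inv}(\pi)$ is the number of inversions. For $A_4$, this
is the result of \cite{HZ}. In the list of Theorem~\ref{thm:csl}, a
non-constant $\omega$ only occurs at $p=2$. Its values are
$1,2,2,\dots$ for $A_5$ and $E_7$, they are $2,2,4,4,\dots$ for $D_5$
and $D_7$, and $2,4,4,\dots$ for $D_6$.

For example, the Euler factors of $\varPhi_{A_5}$ at $p=2$ and $p=3$
are
\[
  \frac{1+7t-53t^2-86t^3+390t^4+360t^5}{(1-8t)(1-8t^2)}
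  \qquad\text{and}\qquad\frac{1-17t}{1-27t}\, ,
\]
while those at $p\ge5$ are
\[
  1+\frac{(p+1)(p^2+1)\,t}{1-p^3t}
  \Bigl(1+\frac{t\,(1+p^2t)}{1-p^3t^2}\Bigr).
\]
Three of the series begin as follows,
\begin{align*}
  \varPhi_{A_5}(s)&=1+\frac{15}{2^s}+\frac{10}{3^s}+\frac{75}{4^s}
    +\frac{156}{5^s}+\frac{150}{6^s}+\frac{400}{7^s}+\dots,\\
  \varPhi_{A_6}(s)&=1+\frac{35}{2^s}+\frac{112}{3^s}+\frac{665}{4^s}
    +\frac{756}{5^s}+\frac{3920}{6^s}+\frac{400}{7^s}+\dots,\\
  \varPhi_{E_8}(s)&=1+\frac{135}{2^s}+\frac{1120}{3^s}+\frac{10215}{4^s}
    +\frac{19656}{5^s}+\dots
\end{align*}

\section{Arbitrary class numbers and asymptotic behaviour}

It remains to see how many of the lattices counted by $a(m)$ are
rotated copies of $\gG$. Let $\gG$ be an integral lattice of dimension
$n\ge5$, so that $\SO(V)$ is absolutely almost simple. Its group
$G_{\mathrm f}$ of finite adelic points acts transitively on $\cG$,
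because every $\OO(\gG_p)$ contains a reflection. We equip the compact
space $Y=\SO(V)\backslash G_{\mathrm f}$ with its invariant
probability measure.

The \emph{automorphic characters} are the continuous characters of
$G_{\mathrm f}$ that are trivial on $\SO(V)$. They have the form
$\psi\circ\theta$, where $\theta$ is the spinor norm and $\psi$ is a
real primitive Dirichlet character, viewed as a character of the
finite ideles modulo $\QQ_{>0}$; see \cite[\S\S55, 91, 101]{OM} and
compare \cite[Sec.~3]{Ch}. If $\gG_p$ contains a hyperbolic pair
$u,v$, the rotation $(u,v)\mapsto(cu,c^{-1}v)$ has spinor norm $c$,
and it preserves $\gG_p$ when $c$ is a unit. So, if $\psi\circ\theta$
is trivial on $\SO(\gG_p)$ for such a prime, $\psi$ is unramified
at $p$.

We need the following result of Gorodnik, Maucourant and Oh.

\begin{fact}\label{fact:mixing}
  There is a number $\rho\ge2$ with the following property. Let
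  $K\subset G_{\mathrm f}$ be a compact open subgroup, with Haar
  measure of total mass $1$, and let $\varphi$ be a $K$-invariant
  function on $Y$ that is orthogonal to all automorphic characters.
  Then, the function $\varphi^K(g)=\int_K\varphi(xg)\,\mathrm{d}x$
  satisfies
  $\sum_{g\in G_{\mathrm f}/K}\lvert\varphi^K(g)\rvert^{\rho}<\infty$.
\end{fact}

\begin{proof}
By \cite[Thm.~1.11]{GMO}, the matrix coefficient of any two such
functions is bounded by a multiple of a fixed function that is
$L^{\rho}$-integrable on the adelic group for some finite $\rho$. That
function is bounded, so we may take $\rho\ge2$. Up to a positive
factor, $\varphi^K$ is the matrix coefficient of $\varphi$ with the
indicator function of the image of $K$ in $Y$. This coefficient is
unchanged when the indicator function is projected onto the orthogonal
complement of the automorphic characters.
\end{proof}

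By H\"older's inequality, any finite set
$\mathcal{E}\subset G_{\mathrm f}/K$ thus satisfies
\begin{equation}\label{eq:holder}
  \sum_{g\in\mathcal{E}}\varphi^K(g)
  =O\bigl(\lvert\mathcal{E}\rvert^{1-1/\rho}\bigr),
\end{equation}
with a constant that does not depend on $\mathcal{E}$. Let the
lattices $\gG_{(i)}$ represent the isometry classes in $\cG$, and let
\[
  w=\frac{\lvert\OO(\gG)\rvert^{-1}}{\sum_i\lvert\OO(\gG_{(i)})\rvert^{-1}}
\]
be the share of $\gG$ in the mass of its genus. For prime indices $m$,
the next theorem is due to Chenevier \cite[Thm.~A]{Ch}, who has a
sharper error term. Its summatory part is a counterpart, with an
explicit constant, of the height asymptotics in \cite{GMO}.

\begin{theorem}\label{thm:rot-asymp}
  For every root lattice $\gG$ of dimension $n\ge5$, there is a
  $\vartheta>0$ such that
  \[
    \frot(m)=w\,a(m)+O\bigl(a(m)^{1-\vartheta}\bigr)
  \]
  for all $m$, where $a(m)$ is given by Theorem~$\ref{thm:main}$.
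  Moreover, as $x\to\infty$,
  \[
    \sum_{m\le x}\frot(m)=w\,\res_{s=n-1}\varPsi_{\gG}(s)\,
    \frac{x^{n-1}}{n-1}+O\bigl(x^{n-1-\vartheta}\bigr).
  \]
\end{theorem}

\begin{proof}
Let $K$ be the stabiliser of $\gG$, so that $G_{\mathrm f}/K=\cG$. Let
$\varphi$ be the indicator function of the set of $g$ with
$g\gG\simeq\gG$. The $K$-orbits in $Y$ are the proper classes in
$\cG$, and the orbit of $M$ has measure proportional to
$\lvert\SO(M)\rvert^{-1}$. Each full class thus has measure
proportional to $\lvert\OO(M)\rvert^{-1}$, and $\int_Y\varphi=w$.

Since $\delta\le2$ and $n\ge5$, one has $r\ge1$ at all primes, where
we pass to $D_n$ in the case of $\ZZ^n$. Every $\gG_p$ therefore
contains a hyperbolic pair, so only the trivial automorphic character
is trivial on $K$. Hence, Fact~\ref{fact:mixing} applies to
$\varphi-w$.

The set $\mathcal{E}$ of lattices counted by $a(m)$ is $K$-invariant.
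As $\gG$ has a reflection symmetry, this gives
\[
  \frot(m)=\sum_{g\in\mathcal{E}}\varphi(g)
  =\sum_{g\in\mathcal{E}}\varphi^K(g)
  =w\,a(m)+\sum_{g\in\mathcal{E}}(\varphi-w)^K(g).
\]
The first claim follows from \eqref{eq:holder}, with
$\vartheta=1/\rho\le\frac12$.

By Theorem~\ref{thm:main}, $\varPsi_{\gG}(s)=\zeta(s-n+2)H(s)$ with a
Dirichlet series $H$ that converges absolutely for
$\mathrm{Re}\,s>n-2$. Summing the corresponding convolution yields
\[
  \sum_{m\le x}a(m)=H(n-1)\,\frac{x^{n-1}}{n-1}+O(x^{n-3/2}).
\]
The second claim now follows in the same way as the first, with
$\mathcal{E}$ the set of lattices of index at most $x$.
\end{proof}

This shows that the exact part of Theorem~\ref{thm:main} covers all
root lattices for which $\Prot_{\gG}$ has an Euler product; see
\cite{Z} for a general discussion of multiplicativity.

\begin{coro}
  For a root lattice of dimension $n\ge5$, each of the functions
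  $\frot$ and $f$ is multiplicative if and only if the class number is
  $1$. For $A_n$, this means $n\le7$.
\end{coro}

\begin{proof}
One direction is Fact~\ref{fact:euler}. If the class number exceeds
$1$, then $w<1$. As the distinct primes $p,p'$ tend to infinity, so do
$a(p)$ and $a(p')$, and Theorem~\ref{thm:rot-asymp} gives
\[
  \frac{\frot(pp')}{\frot(p)\frot(p')}\longrightarrow\frac1w\ne1 .
\]
By Lemma~\ref{lem:fibre} with $\lambda=(1)$, the functions $f$ and
$\frot$ agree on the square-free integers prime to $2\det\gG$, so the
same limit holds for $f$.
\end{proof}

\begin{remark}
  Each lattice in the genus of $A_8$ lies in a unique copy of $E_8$,
  and $E_8$ contains $\kappa_2=\frac12(3^7-3^3)=1080$ of them. The
  mass of the genus is thus $1080/\lvert\OO(E_8)\rvert$. Since
  $\lvert\OO(E_8)\rvert=960\,\lvert\OO(A_8)\rvert$, one finds
  $w=\frac89$ for the first $A_n$ without an Euler product.
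\end{remark}

For CSLs, one has to decide whether \emph{at least one} of the
lattices $M\in\cG$ with a given intersection $\gG\cap M$ is isometric
to $\gG$. This can be done with smaller groups $K$, and it does not
require $\gG$ to be a root lattice.

\begin{theorem}\label{thm:csl-asymp}
  For every integral lattice $\gG\subset\RR^n$ with $n\ge5$, there is
  a constant $\gamma>0$ such that
  $\sum_{m\le x}f(m)\sim\gamma\,x^{n-1}$ as $x\to\infty$.
\end{theorem}

\begin{proof}
Call a prime \emph{good} if it does not divide $2\det\gG$. Write each
index as $m=m_1m_2$, where $m_2$ is the product of the good primes
that divide $m$ exactly once. For good $p$, Theorem~\ref{thm:trans}
gives
\[
  a(p)=p^{n-2}+O(p^{n-3})\qquad\text{and}\qquad
  \sum_{e\ge2}a(p^e)\,p^{e(1-n)}=O(p^{-2}).
\]
For any other $p$, choose a maximal even lattice $L$ in
$V_p=V\otimes\QQ_p$. Up to positive factors, $Z(\gG_p;t)$ and $Z(L;t)$
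are the integrals of $t^{d(\gG_p,g\gG_p)}$ and $t^{d(L,gL)}$ over
$g\in\OO(V_p)$, and the difference of the two exponents is bounded.
So, $Z(\gG_p;p^{1-n})$ is finite by Theorem~\ref{thm:trans}.
Altogether, summing over all possible values of $m_1$, we have
\begin{equation}\label{eq:dom}
  \sum_{m_1}a(m_1)\,m_1^{1-n}<\infty .
\end{equation}

A sublattice $N$ of index $m$ is uniquely of the form $N_1\cap N_2$
with $[\gG:N_i]=m_i$. Fix $N_1$, and let $S$ be the set of primes that
divide $2m_1\det\gG$. Let $\cF$ be the finite set of $M_1\in\cG$ with
$\gG\cap M_1=N_1$. If $N$ is a CSL, then $\cF$ is non-empty, which
leaves at most $a(m_1)$ choices for $N_1$. Let $K\subset G_{\mathrm f}$
be the common stabiliser of $\gG$ and all $M_1\in\cF$. Define a
$K$-invariant function on $Y$ by $\varphi(g)=1$ if $gM_1\simeq\gG$ for
some $M_1\in\cF$, and $\varphi(g)=0$ otherwise.

Let $\mathcal{E}_y$ be the set of $M_2\in\cG$ whose index
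$m_2=[\gG:\gG\cap M_2]$ is at most $y$, square-free and prime to $S$.
By Lemma~\ref{lem:fibre}, such an $M_2$ is determined by
$N_2=\gG\cap M_2$. By Lemma~\ref{lem:normal}, we can write $M_2=g\gG$,
where $g_p$ has spinor norm $p$ for $p\mid m_2$ and $g_p=1$ otherwise.
We identify $M_2$ with the coset $gK$. The lattices in $\cG$ that meet
$\gG$ in $N_1\cap N_2$ are the $gM_1$ with $M_1\in\cF$. The number of
CSLs with the given $N_1$ and with $m_2\le y$ is therefore
\[
  A(N_1,y)=\sum_{g\in\mathcal{E}_y}\varphi(g)
  =\sum_{g\in\mathcal{E}_y}\varphi^K(g),
\]
where the second equality holds because $K$ permutes these cosets.

As $Y/K$ is finite, $\varphi$ is a finite sum
$\varphi_0+\sum_\psi c_\psi\,\psi\circ\theta$. Here, $\varphi_0$ is as
in Fact~\ref{fact:mixing}, and each $\psi\circ\theta$ is trivial on
$K$, so that $\psi$ is unramified outside $S$. By \eqref{eq:holder},
\[
  A(N_1,y)=\sum_\psi c_\psi\sum_{m_2\le y}\psi(m_2)\,a(m_2)
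  +O\bigl(\lvert\mathcal{E}_y\rvert^{1-1/\rho}\bigr),
\]
with $m_2$ square-free and prime to $S$. The inner sum belongs to the
Dirichlet series $\prod_{p\notin S}(1+\psi(p)a(p)p^{-s})$. This is
$L(s-n+2,\psi)$ times an Euler product that converges absolutely for
$\mathrm{Re}\,s>n-\frac32$. So, the inner sum is $o(y^{n-1})$ for
$\psi\ne1$. For $\psi=1$, it equals
$\lvert\mathcal{E}_y\rvert\sim\gamma_S\,y^{n-1}$, where
\[
  \gamma_S=\frac1{n-1}\prod_{p\in S}\Bigl(1-\frac1p\Bigr)
  \prod_{p\notin S}\Bigl(1-\frac1p\Bigr)
  \Bigl(1+\frac{a(p)}{p^{n-1}}\Bigr)>0 .
\]
Hence, $y^{1-n}A(N_1,y)$ converges to $\gamma_S\int_Y\varphi$.

The number $\lvert\mathcal{E}_y\rvert$ is largest for $N_1=\gG$, so
$A(N_1,y)=O(y^{n-1})$ uniformly in $N_1$. In view of \eqref{eq:dom},
dominated convergence now gives
\[
  x^{1-n}\sum_{m\le x}f(m)=\sum_{N_1}x^{1-n}A(N_1,x/m_1)
  \;\longrightarrow\;
  \gamma=\sum_{N_1}\frac{\gamma_S}{m_1^{n-1}}\int_Y\varphi\, ,
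\]
where $S$ and $\varphi$ depend on $N_1$. All terms are non-negative,
and the one with $N_1=\gG$ is positive.
\end{proof}

\section{Related results and open questions}

Besides \eqref{eq:a4}, Theorem~\ref{thm:main} reproduces the known
series for $A_3$, $\ZZ^3$, $D_4$ and $\ZZ^4$, see \cite{B,BZ}. A
lattice and its dual have the same symmetries and the same coincidence
indices \cite{B}, so the results on rotations also hold for the weight
lattices $A_n^*$, $D_n^*$ and $E_n^*$. A different counting problem,
for maximal sublattices of a maximal lattice, has recently been solved
by Bhowmik and Tsuzuki \cite{BT} by means of Hecke series. It leads to
sums over permutations similar to those in \eqref{eq:closed}.

Some questions on the CSLs are not answered here. For $A_7$, $D_8$ and
$\ZZ^8$, Theorem~\ref{thm:csl} gives every Euler factor of
$\varPhi_{\gG}$ except the one at $p=2$. That factor would require a
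version of Lemma~\ref{lem:fibre} for lattices that are not
transversal. Also, when the class number exceeds $1$, we know the
constant $\gamma$ of Theorem~\ref{thm:csl-asymp} only as a convergent
series.

\end{document}
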